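\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Sections and unirulings over $\IP^1$ by folding the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

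\begin{abstract}
We give short proofs of two theorems of Pieloch on a smooth complex
projective variety fibred over $\IP^1$. With at most one singular fibre, the
variety is uniruled and the fibration has a section. With at most two
singular fibres, and first Chern class supported in one of them, the variety
is uniruled and the fibration has a genus zero multisection.

No Floer theory is used. For the first theorem, we pull the family back along
a map that folds a sphere onto a large disk and count spheres in a product.
The \L ojasiewicz inequality bounds their areas. For the second, we show by
classical Hodge theory that the smooth part of the family is covered by a
product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

All varieties are irreducible and defined over $\IC$. A \emph{genus zero
multisection} of $\pi:\oM\to\IP^1$ is a morphism $u:\IP^1\to\oM$ for which
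$\pi\circ u$ is non-constant. Our purpose is to give simple proofs of the two
main theorems of Pieloch's paper \cite{Pieloch}.

\begin{thm}\label{thm:one}
Let $\oM$ be a smooth projective variety and let $\pi:\oM\to\IP^1$ be a
surjective morphism that is smooth over $\IC=\IP^1\smallsetminus\{\infty\}$.
Then $\pi$ has a section and $\oM$ is uniruled.
\end{thm}

\begin{thm}\label{thm:two}
Let $\oM$ be a smooth projective variety and let $\pi:\oM\to\IP^1$ be a
surjective morphism that is smooth over $\IC^\times$. Suppose that
$c_1(\oM\smallsetminus\pi^{-1}(\infty))=0$ or, more generally, that the
fibres over $\IC^\times$ have vanishing real first Chern class. Then $\pi$
has a genus zero multisection through each point of $\pi^{-1}(\IC^\times)$,
and $\oM$ is uniruled.
\end{thm}

\begin{rem}
The proofs in \cite{Pieloch}, which are the only earlier proofs that we know
of, build action completed symplectic cohomology, with virtual chains, for
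domains with stable Hamiltonian boundary. They need vanishing and rescaling
theorems for this invariant, several deformations of non-compact symplectic
manifolds, a compactness theorem for degenerating Hamiltonians, and a
degeneration to the normal cone. None of these appears below, and we use no
result of \cite{Pieloch}.

From the theory of holomorphic curves, Theorem~\ref{thm:one} needs only
Gromov compactness and the independence of genus zero Gromov--Witten
invariants of a closed manifold from the almost complex structure. The latter
does rest on virtual fundamental classes, but the one invariant that we use
is computed by inspection. Theorem~\ref{thm:two} needs no symplectic geometry.
\end{rem}

\begin{rem}
We record where the ideas come from. For $\pi$ smooth over all of $\IP^1$,
sections were found by Seidel \cite{Seidel} and McDuff \cite{McDuff}. The
plan of obtaining rational curves as limits of large disks of bounded area is
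the one followed in \cite{Pieloch}. The count of spheres in $S^2\times F$ is
the one behind Gromov's non-squeezing theorem \cite{Gromov}. Making a
fibration symplectic by adding area from the base is due to Thurston
\cite{Thurston}. Closing up fibrations over disks, and measuring the required
area by curvature, are familiar in Hofer geometry from the work of
Lalonde--McDuff \cite{LM} and Polterovich \cite{Polterovich}. Harada and
Kaveh \cite{HK} use the \L ojasiewicz inequality to control symplectic
parallel transport into a singular fibre. The observation made here is that
this inequality bounds the total curvature, and hence the area needed to fold
the base over any disk.

For Theorem~\ref{thm:two}, the triviality of the variation of Hodge structure
is mentioned in \cite{Pieloch} as motivation. We point out that for
Calabi--Yau fibres it leads to a proof. Isotriviality statements of this kind
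are not new: Viehweg and Zuo \cite[Theorem 0.1]{VZ} prove birational
isotriviality for a much larger class of fibres. We give a direct argument,
along classical lines, for the biregular statement that we need.
\end{rem}

\subsection{Sketch of proof}

Fix a K\"ahler form $\omega$ on $\oM$, and first suppose that $\pi$ is smooth
over $\IC$, with fibre $F$.

\emph{Bounding the curvature}: In the directions orthogonal to the fibres,
$\omega$ is $|d\pi|^{-2}$ times the area form of $\IC$. Let $k(z)$ be the
maximum of $|d\pi|^{-2}$ on the fibre over $z$. However singular the fibre
over $\infty$ is, $A=\int_\IC k$ is finite.

\emph{Folding the base}: Take a smooth map $S^2\to\IC$ that is the identity
on a large disk and folds the rest of the sphere back to the origin. Pull the
family back to $S^2$. The pull-back of $\omega$ is negative in the horizontal
directions where the fold reverses orientation. Adding an area form of total
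mass at most $A$ corrects this. As the fold is null-homotopic, the result is
a deformation of the product $S^2\times F$. So a stable sphere of area at
most $A$ passes through every point.

\emph{Passing to the limit}: Restricting these spheres to the disk gives
holomorphic sections of $\pi$ over arbitrarily large disks, all of area at
most $A$. Their limit is a section over $\IP^1$. Such limits, together with
bubbles, cover $\pi^{-1}(\IC)$.

\emph{The Calabi--Yau case}: A period map defined on $\IC$ is constant. When
the fibres have trivial canonical bundle, this forces the Kodaira--Spencer
class to vanish. By hard Lefschetz, the fibres are then isomorphic as
polarized varieties and have finite polarized automorphism groups. So the
family becomes a product after a base change $z\mapsto z^m$.

\subsection{Structure of the exposition}

Section~\ref{sec:spheres} states the two standard facts about holomorphic
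curves. Section~\ref{sec:curvature} bounds the curvature, and
Section~\ref{sec:fold} carries out the folding. In Section~\ref{sec:proof} we
deduce both theorems, assuming one proposition about Calabi--Yau families.
That proposition is proved in Section~\ref{sec:CY}, which is independent of
Sections~\ref{sec:spheres}--\ref{sec:fold}.

\section{Holomorphic spheres}\label{sec:spheres}

We write $\ID_R\subset\IC$ for the open disk of radius $R$ about $0$. A
\emph{rational curve} is the image of a non-constant holomorphic map from
$\IP^1$. The \emph{area} of a holomorphic map $u$ from a Riemann surface to a
K\"ahler manifold $(X,\omega)$ is $\int u^*\omega$.

\subsection{Spheres in a product}

Let $(Y,\Omega)$ be a closed symplectic manifold, $J$ a compatible almost
complex structure, and $\beta\in H_2(Y;\IZ)$. Let
$\overline{\mathcal M}(\beta,J)$ be the space of genus zero stable
$J$-holomorphic maps in class $\beta$ with one marked point, and let
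$\ev:\overline{\mathcal M}(\beta,J)\to Y$ be evaluation at that point.

\begin{thm}[\cite{FO}; see also \cite{Pardon}, \cite{HS}]\label{thm:GW}
The space $\overline{\mathcal M}(\beta,J)$ carries a rational virtual
fundamental class of degree $\dim_{\mathbb R}Y+2c_1(\beta)-4$, whose image
under $\ev$ in $H_*(Y;\IQ)$ does not depend on $J$. If all elements of
$\overline{\mathcal M}(\beta,J)$ are regular and have trivial automorphism
groups, then it is the usual fundamental class.
\end{thm}

\begin{lem}\label{lem:product}
Let $F$ be a closed connected symplectic manifold, and give $Y=S^2\times F$ a
product symplectic form. For any compatible $J$, each point of $Y$ lies in
the image of a genus zero stable $J$-holomorphic map in the class
$\beta=[S^2\times\{\mathrm{pt}\}]$.
\end{lem}

\begin{proof}
Since $c_1(\beta)=2$, the image of the virtual class is $d\cdot[Y]$ for some
$d\in\IQ$. To find $d$, take a product almost complex structure. A stable map
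in class $\beta$ projects to a map to $F$ of zero area, which is constant. So
it is a sphere $S^2\times\{y\}$ with a marked point. These spheres have no
automorphisms, and they are regular because their normal bundles are
holomorphically trivial. Thus $\ev$ is a diffeomorphism and $d\neq0$. If for
some $J$ the map $\ev$ missed a point $x$, then $d\cdot[Y]$ would come from
the top degree homology of $Y\smallsetminus\{x\}$, which is zero.
\end{proof}

\subsection{Compactness}

We use Gromov compactness in the following form.

\begin{thm}\label{thm:compact}
Let $X$ be a compact K\"ahler manifold and let $u_\nu:\ID_{R_\nu}\to X$ be
holomorphic maps of area at most $A$, with $R_\nu\to\infty$. After passing to
a subsequence, there are a finite set $Z\subset\IC$ and a holomorphic map
$u:\IP^1\to X$ of area at most $A$ such that
\begin{enumerate}
\item $u_\nu\to u$ locally uniformly on $\IC\smallsetminus Z$, and
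\item if $z\in\IC$ and $u_\nu(z)=x$ for all $\nu$, then $x$ lies on
$u(\IP^1)$ or on a rational curve of area at most $A$ (a bubble).
\end{enumerate}
\end{thm}

Item (i) is convergence modulo bubbling, followed by removal of the
singularity at $\infty$; see \cite[Theorems 4.6.1 and 4.1.2]{MS}. Item (ii)
holds because, on a closed disk about $z$ whose boundary avoids $Z$, the maps
converge in $C^0$, after reparametrization, to $u$ with trees of spheres
attached; see \cite[Theorem 1]{IS}.

\section{Curvature near the singular fibre}\label{sec:curvature}

In this section and the next, $\pi$ is as in Theorem~\ref{thm:one}.

\begin{notn}\label{notn:setup}
\begin{enumerate}
\item Let $I$ be the complex structure of $\oM$ and let $\omega$ be a
K\"ahler form. Let $\sigma=r\,dr\wedge d\theta$ be the standard area form on
$\IC$.
\item Let $M=\pi^{-1}(\IC)$ and $F=\pi^{-1}(0)$. By Ehresmann's theorem, we
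identify $M$ with $\IC\times F$ as a smooth manifold, so that $\pi$ is the
first projection. Since $M$ is connected, so is $F$.
\item Let $V=\ker d\pi\subset TM$ and let $H$ be its $\omega$-orthogonal
complement. Both are $I$-invariant, so $H$ is also the metric orthogonal
complement of $V$.
\item Define $\kappa:M\to(0,\infty)$ by
$\omega|_H=\kappa\cdot(\pi^*\sigma)|_H$. Evaluating on $(e,Ie)$ for a unit
vector $e\in H$ gives $\kappa=|d\pi|^{-2}$, where $|\cdot|$ is the operator
norm.
\item Let $k(z)=\max_{\pi^{-1}(z)}\kappa$. This is a positive continuous
function on $\IC$.
\end{enumerate}
\end{notn}

\begin{lem}\label{lem:finite}
The integral $A=\int_\IC k\,\sigma$ is finite.
\end{lem}

\begin{proof}
The function $f=1/\pi$ is holomorphic near $\pi^{-1}(\infty)$. We claim that
there are $c,\varepsilon>0$ such that
\begin{equation}\label{eqn:Loj}
|df|\geq c\,|f|^{1-\varepsilon}
\end{equation}
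in a neighborhood of $\pi^{-1}(\infty)$. This is \L ojasiewicz's gradient
inequality, and we recall a proof.

By \cite{Hironaka}, there is a birational morphism $\mu:X\to\oM$, with $X$
smooth and projective, such that $D=\mu^{-1}(\pi^{-1}(\infty))$ has normal
crossings. Near each point of $D$, there are coordinates in which
$g=f\circ\mu$ is a monomial $w_1^{a_1}\cdots w_l^{a_l}$ with all $a_i\geq1$.
Set $a=\sum a_i$. At a point where $g\neq0$, choose $i\leq l$ with $|w_i|$
minimal. Then $|w_i|^a\leq|g|$, so
\[
|\partial g/\partial w_i|=a_i\,|g|/|w_i|\geq|g|^{1-1/a}.
\]
Cover $D$ by finitely many relatively compact pieces of such charts on which
$|g|\leq1$, and let $\varepsilon$ be the least of the numbers $1/a$. Then
$|dg|\geq c'|g|^{1-\varepsilon}$ near $D$ for some $c'>0$. Since $d\mu$ is
bounded and $\mu$ is proper and surjective, \eqref{eqn:Loj} follows.

Now $|d\pi|=|df|/|f|^2\geq c\,|\pi|^{1+\varepsilon}$ near $\pi^{-1}(\infty)$.
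As $\pi$ is proper, this gives $k(z)\leq c^{-2}|z|^{-2-2\varepsilon}$ for all
large $|z|$. So $k$ is integrable.
\end{proof}

\section{Sections over disks}\label{sec:fold}

We keep Notation~\ref{notn:setup} and the constant $A$ of
Lemma~\ref{lem:finite}. The following proposition is the main step.

\begin{prop}\label{prop:disks}
Let $x\in M$ and $R>|\pi(x)|$. There is a holomorphic section $u:\ID_R\to M$
of $\pi$ of area at most $A$ such that either $u(\pi(x))=x$, or $x$ lies on a
rational curve of area at most $A$ in its fibre.
\end{prop}

We first construct the fold. View $\ID_R$ as a subset of the Riemann sphere
$S^2=\IC\cup\{\infty\}$.

\begin{lem}\label{lem:fold}
There are a smooth map $\varphi:S^2\to\IC$ and a positive area form $\tau$ on
$S^2$ that satisfy:
\begin{enumerate}
\item $\varphi$ is the identity on $\ID_R$,
\item $\int_{S^2}\tau\leq A$, and
\item $\tau+c\,\varphi^*\sigma$ is positive at $s\in S^2$ whenever
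$0\leq c\leq k(\varphi(s))$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(r)=r$ on
$[0,R]$, $\rho'\geq0$ on $[0,R+1]$, $\rho'\leq0$ on $[R+1,R+2]$, and $\rho=0$
on $[R+2,\infty)$. Set $\varphi(re^{i\theta})=\rho(r)e^{i\theta}$ and
$\varphi(\infty)=0$. Then $\varphi^*\sigma=\rho\rho'\,dr\wedge d\theta$. The
form
\[
\tau_0=(k\circ\varphi)\cdot\max(-\rho\rho',0)\,dr\wedge d\theta
\]
is continuous, non-negative, and supported in $\{R+1\leq r\leq R+2\}$.
Substituting $\rho$ for $r$ gives
\[
\int_{S^2}\tau_0=\int_{\ID_{\rho(R+1)}}k\,\sigma<A.
\]
So there is a smooth form $\tau>\tau_0$ with $\int\tau\leq A$. For $c$ as in
(iii), we have $\tau+c\,\varphi^*\sigma\geq\tau-\tau_0>0$ at $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disks}]
Let $Y=S^2\times F$, with projection $p:Y\to S^2$. For $t\in[0,1]$ and
$\lambda\geq1$, define a map and a closed $2$-form by
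\[
\Phi_t:Y\to M=\IC\times F,\quad\Phi_t(s,y)=(t\varphi(s),y),
\qquad
\Omega_{t,\lambda}=\Phi_t^*\omega+\lambda\,p^*\tau.
\]

\emph{The forms}: The differential $d\Phi_t$ maps $\ker dp$ isomorphically
onto $V$. Hence $H_t=(d\Phi_t)^{-1}(H)$ is a complement to $\ker dp$ in $TY$.
These two summands are $\Omega_{t,\lambda}$-orthogonal. On $\ker dp$, the
form $\Omega_{t,\lambda}$ is the pull-back of $\omega|_V$. On $H_t$, by the
definition of $\kappa$, it equals
\begin{equation}\label{eqn:horizontal}
\lambda\,p^*\tau+t^2\,(\kappa\circ\Phi_t)\,p^*(\varphi^*\sigma).
\end{equation}
Orient $H_t$ by $dp$. By Lemma~\ref{lem:fold}(iii), the form
\eqref{eqn:horizontal} is positive for $t=1$ and every $\lambda\geq1$. By
compactness of $[0,1]\times Y$, we may also fix $\lambda_0\geq1$ for which it
is positive for every $t$.

\emph{The almost complex structure}: Define $J$ on $\ker dp$ by pulling back
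$I|_V$ along $d\Phi_1$, and on $H_1$ by pulling back the complex structure of
$S^2$ along $dp$. Then:
\begin{enumerate}[label=(\alph*)]
\item $J$ is compatible with $\Omega_{1,\lambda}$ for every $\lambda\geq1$;
\item $p$ is holomorphic, and $\Phi_1$ maps each fibre of $p$
biholomorphically onto a fibre of $\pi$;
\item on $\ID_R\times F$, where $\Phi_1$ is the identity, we have $J=I$ and
$\Omega_{1,1}=\omega+p^*\tau$.
\end{enumerate}
In (c), we use that $H$ is $I$-invariant and that $d\pi$ is complex linear.

\emph{The spheres}: The forms $\Omega_{t,\lambda_0}$ are symplectic, and they
are cohomologous because the maps $\Phi_t$ are homotopic. The form
$\Omega_{0,\lambda_0}$ is the product form $\lambda_0\tau\oplus\omega|_F$. By
Moser's theorem on the closed manifold $Y$, a diffeomorphism isotopic to the
identity carries $\Omega_{1,\lambda_0}$ to this product form. Regard $x$ as a
point of $\ID_R\times F\subset Y$. By (a) and Lemma~\ref{lem:product}, there
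is a genus zero stable $J$-holomorphic map through $x$ in the class
$\beta=[S^2\times\{\mathrm{pt}\}]$. Its image is the union of the images of
its non-constant components $w_0,\dots,w_l:\IP^1\to Y$.

\emph{The areas}: We measure these components with $\Omega_{1,1}$. Since
$(\Phi_1)_*\beta=(\Phi_0)_*\beta=0$,
\[
\sum_i\int w_i^*\Omega_{1,1}=\int_{S^2}\tau\leq A.
\]
Every term is positive by (a), so every term is at most $A$. The maps
$p\circ w_i$ are holomorphic and their degrees add up to one. So, after
relabeling and reparametrizing, $w_0$ is a section of $p$ and the other $w_i$
lie in fibres of $p$. By (c), $u=w_0|_{\ID_R}$ is a holomorphic section of
$\pi$ of area at most $A$. If $x$ lies on $w_0$, then $u(\pi(x))=x$.
Otherwise $x$ lies on some $w_i$ with $i\geq1$. By (b) and (c), this is a
rational curve of area at most $A$ in the fibre of $\pi$ through $x$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

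Recall that a complex projective variety is uniruled if and only if the
points of some dense Zariski open subset all lie on rational curves. In that
case every point does. See \cite[Section 4.1]{Debarre}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix $x\in M$. For each integer $\nu>|\pi(x)|$, let $u_\nu:\ID_\nu\to M$ be
the section given by Proposition~\ref{prop:disks}. Apply
Theorem~\ref{thm:compact} in $\oM$ to obtain a holomorphic map
$u:\IP^1\to\oM$ of area at most $A$. It is algebraic by Chow's theorem. We
have $\pi(u(z))=z$ for $z\in\IC\smallsetminus Z$, and so for all $z\in\IP^1$.
Thus $u$ is a section of $\pi$.

If $x$ lies on no rational curve of area at most $A$ in its fibre, then
$u_\nu(\pi(x))=x$ for all $\nu$. By Theorem~\ref{thm:compact}(ii), $x$ then
lies on the section $u$ or on a bubble. In all cases, $x$ lies on a rational
curve of area at most $A$. As $x\in M$ was arbitrary, $\oM$ is uniruled.
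\end{proof}

For the second theorem we use the following statement, which is proved in
Section~\ref{sec:CY}.

\begin{prop}\label{prop:CY}
Let $f:N\to\IC^\times$ be a smooth projective morphism of varieties whose
fibres have vanishing real first Chern class. There are a smooth projective
variety $F$, an integer $m\geq1$, and a finite \'etale surjection
$q:\IC^\times\times F\to N$ with $f(q(z,y))=z^m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
A smooth fibre has trivial normal bundle, so its first Chern class is the
restriction of $c_1(\oM)$. Thus the first hypothesis implies the second, and
Proposition~\ref{prop:CY} applies to $N=\pi^{-1}(\IC^\times)$. Since $\oM$ is
projective, each morphism $q(\cdot,y):\IC^\times\to N$ extends to a morphism
$u_y:\IP^1\to\oM$, and $\pi(u_y(z))=z^m$. These genus zero multisections
cover $N$ because $q$ is surjective. In particular, $\oM$ is uniruled.
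\end{proof}

\section{The Calabi--Yau case}\label{sec:CY}

It remains to establish Proposition~\ref{prop:CY}. Write $B=\IC^\times$ and
$F_z=f^{-1}(z)$, and let $n$ be the dimension of the fibres. Every connected
finite \'etale cover of $B$ is of the form $z\mapsto z^m$, which settles the
case $n=0$. So assume $n\geq1$. Every algebraic vector bundle on $B$ is
trivial, since $\IC[z,z^{-1}]$ is a principal ideal domain. We also use three
classical results.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A compact K\"ahler manifold with vanishing real first Chern
class has a finite \'etale cover with trivial canonical bundle
\cite{Beauville}. Taking norms, its own canonical bundle is torsion.
\item\label{H2} A polarized variation of Hodge structure on $\IC$ has
constant period map. This is the Schwarz lemma for horizontal maps to period
domains \cite[Section 9]{GS}.
\item\label{H3} In a smooth projective family, the derivative of the subspace
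$H^{n,0}\subset H^n$ along a tangent vector of the base is the map
$H^0(\Omega^n)\to H^1(\Omega^{n-1})$ given by contraction with the
Kodaira--Spencer class of that vector \cite[Chapter 10]{Voisin}.
\end{enumerate}

\subsection{Trivializing the canonical bundle}

\begin{lem}\label{lem:reduce}
It suffices to prove Proposition~\ref{prop:CY} when the fibres of $f$ are
connected and have trivial canonical bundle.
\end{lem}

\begin{proof}
We are free to replace $N$ by a connected finite \'etale cover. We are also
free to replace $f$ by the first map in its Stein factorization
$N\to B'\to B$, because $B'\to B$ is a connected finite \'etale cover. So
assume that the fibres are connected.

By the seesaw theorem \cite[Section 5]{Mumford}, the set $B_r$ of $z\in B$
for which $K_{F_z}^{\otimes r}$ is trivial is Zariski closed, and if $B_r=B$,
then $K_{N/B}^{\otimes r}$ is pulled back from $B$. By \ref{H1}, the sets
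$B_r$ with $r\geq1$ cover the uncountable set $B$. So some $B_r$ is infinite
and hence equals $B$. For this $r$, the bundle $K_{N/B}^{\otimes r}$ has a
nowhere vanishing section. Its $r$th roots form a finite \'etale cover of $N$
with trivial relative canonical bundle. Replace $N$ by a component of this
cover and take the Stein factorization again.
\end{proof}

\subsection{Identifying the fibres}

From now on $f$ is as in Lemma~\ref{lem:reduce}. Fix a relatively very ample
line bundle $L$ on $N$ whose restrictions $L_z=L|_{F_z}$ have no higher
cohomology. Set $F=F_1$, and let $P$ be the connected component of $\Pic(F)$
containing $L_1$. It consists of the line bundles with the same integral
first Chern class as $L_1$.

\begin{lem}\label{lem:flow}
For each $z\in B$, there is an isomorphism $g:F\to F_z$ with $g^*L_z\in P$.
\end{lem}

\begin{proof}
Pull back the primitive cohomology of the fibres in degree $n$ along
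$\exp:\IC\to B$. It contains $H^{n,0}$, which is therefore locally constant
by \ref{H2}. Contraction with a holomorphic volume form is an isomorphism
$T_{F_z}\cong\Omega^{n-1}_{F_z}$. So by \ref{H3}, the Kodaira--Spencer class
in $H^1(F_z,T_{F_z})$ vanishes for every $z$.

The dimension of $H^1(F_z,T_{F_z})$ is the Hodge number $h^{n-1,1}$, which is
constant. By Grauert's theorem, these spaces are the fibres of the vector
bundle $R^1f_*T_{N/B}$. Since $B$ is affine, the obstruction to lifting the
vector field $z\partial_z$ to $N$ lies in
\[
H^1(N,T_{N/B})=H^0(B,R^1f_*T_{N/B}).
\]
Its values are Kodaira--Spencer classes, so it is zero. Let $v$ be a
holomorphic lift. It is complete, because $z\partial_z$ is complete and $f$
is proper. Its flow gives isomorphisms $g_w:F\to F_{e^w}$ that depend
continuously on $w\in\IC$, with $g_0$ the identity. By continuity,
$c_1(g_w^*L_{e^w})=c_1(L_1)$. Take $g=g_w$ with $e^w=z$.
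\end{proof}

\begin{lem}\label{lem:transitive}
The identity component $\Aut^0(F)$ of the automorphism group acts
transitively on $P$, with discrete stabilizers.
\end{lem}

\begin{proof}
Let $\omega_F$ be a K\"ahler form in the class $c_1(L_1)$, and let $\eta$ be
a holomorphic volume form on $F$. Let $L'\in P$ have transition functions
$h_{ij}$. The derivative of $g\mapsto g^*L'$ at the identity sends a
holomorphic vector field $\xi$ to the class of the cocycle
$\iota_\xi\,d\log h_{ij}$. Since $c_1(L')=[\omega_F]$, this is a non-zero
constant multiple of the map
\[
H^0(F,T_F)\to H^1(F,\sO_F),\qquad\xi\mapsto[\iota_\xi\omega_F].
\]
Use $\eta$ to identify the source with $H^{n-1,0}(F)$ and the target with
$H^{n,1}(F)$. The form $\omega_F\wedge\eta$ has type $(n+1,1)$ and so is
zero. Hence
\[
(\iota_\xi\omega_F)\wedge\eta=-\omega_F\wedge\iota_\xi\eta.
\]
So, up to sign, our map is multiplication by $[\omega_F]$ from $H^{n-1,0}(F)$
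to $H^{n,1}(F)$, which is an isomorphism by hard Lefschetz. It follows that
all stabilizers are discrete and all orbits are open. As $P$ is connected,
there is only one orbit.
\end{proof}

\subsection{Trivializing the family}

\begin{proof}[Proof of Proposition~\ref{prop:CY}]
A trivialization of $f_*L$ embeds $N$ in $B\times\IP^d$ for some $d$, with
each $F_z$ embedded by the complete linear system of $L_z$. By
Lemmas~\ref{lem:flow} and~\ref{lem:transitive}, $(F_z,L_z)\cong(F,L_1)$ for
every $z$. So each $F_z\subset\IP^d$ is a translate of $F$ by an element of
$G=\PGL_{d+1}(\IC)$.

Let $\Gamma\subset G$ be the algebraic subgroup that preserves $F$. It acts
faithfully on $F$, since $F$ is irreducible and spans $\IP^d$, and it fixes
the class of $L_1$. By Lemma~\ref{lem:transitive}, its identity component is
trivial. So $\Gamma$ is finite.

The morphism $z\mapsto[F_z]$ from $B$ to the Hilbert scheme of $\IP^d$ lands
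in the orbit $G\cdot[F]\cong G/\Gamma$. Pull back the finite \'etale cover
$G\to G/\Gamma$ to $B$ and take a connected component. This gives an integer
$m\geq1$ and a morphism $a:\IC^\times\to G$ with $a(z)\cdot F=F_{z^m}$. Define
\[
q:\IC^\times\times F\to N,\qquad q(z,y)=(z^m,a(z)\cdot y).
\]
This is an isomorphism onto the base change of $N$ along $z\mapsto z^m$,
followed by the projection to $N$. So it is a finite \'etale surjection with
$f(q(z,y))=z^m$.
\end{proof}

\begin{thebibliography}{McD00}

\bibitem[Bea83]{Beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de
Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[Deb01]{Debarre}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext,
Springer, 2001.

\bibitem[FO99]{FO}
K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov--Witten invariant},
Topology \textbf{38} (1999), 933--1048.

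\bibitem[Gro85]{Gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent.
Math. \textbf{82} (1985), 307--347.

\bibitem[GS69]{GS}
P.~Griffiths and W.~Schmid, \emph{Locally homogeneous complex manifolds},
Acta Math. \textbf{123} (1969), 253--302.

\bibitem[Hir64]{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964),
109--326.

\bibitem[HK15]{HK}
M.~Harada and K.~Kaveh, \emph{Integrable systems, toric degenerations and
Okounkov bodies}, Invent. Math. \textbf{202} (2015), 927--985.

\bibitem[HS22]{HS}
A.~Hirschi and M.~Swaminathan, \emph{Global Kuranishi charts and a product
formula in symplectic Gromov--Witten theory}, arXiv:2212.11797.

\bibitem[IS00]{IS}
S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness theorem for
$J$-complex curves with boundary}, Internat. Math. Res. Notices (2000),
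1167--1206. Numbering as in \emph{Gromov compactness theorem for stable
curves}, arXiv:math/9903047.

\bibitem[LM95]{LM}
F.~Lalonde and D.~McDuff, \emph{Hofer's $L^\infty$-geometry: energy and
stability of Hamiltonian flows, II}, Invent. Math. \textbf{122} (1995),
35--69.

\bibitem[McD00]{McDuff}
D.~McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J.
Math. \textbf{11} (2000), 665--721.

\bibitem[MS12]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic
topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Mum70]{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Par16]{Pardon}
J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on
moduli spaces of pseudo-holomorphic curves}, Geom. Topol. \textbf{20} (2016),
779--1034.

\bibitem[Pie24]{Pieloch}
A.~Pieloch, \emph{Sections and unirulings of families over $\IP^1$}, Geom.
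Funct. Anal. \textbf{34} (2024); arXiv:2110.09494.

\bibitem[Pol96]{Polterovich}
L.~Polterovich, \emph{Gromov's $K$-area and symplectic rigidity}, Geom.
Funct. Anal. \textbf{6} (1996), 726--739.

\bibitem[Sei97]{Seidel}
P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in
quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

\bibitem[Thu76]{Thurston}
W.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer.
Math. Soc. \textbf{55} (1976), 467--468.

\bibitem[Voi02]{Voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry, I}, Cambridge
Univ. Press, 2002.

\bibitem[VZ01]{VZ}
E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective
manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\end{thebibliography}

\end{document}
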